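\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\small

\title{\bf The volume of the subgaussian body\\ via sums of independent copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Giannopoulos, Pafis and Tziotziou proved that the subgaussian body $\Psi_2(K)$ of a centered convex body
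$K\subset\R^n$ has volume at most $C^n$ times that of the ellipsoid $Z_2(K)$. We give a short elementary proof of
their theorem, and hence of the existence of subgaussian directions. The tools are the inequalities of Jensen and
Markov and the stability of log-concavity under convolution. The argument also applies to log-concave measures and
to the orthogonal projections of $\Psi_2(K)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{section:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Every linear functional on a convex body has exponentially decaying tails, and the axis of a high-dimensional cone
shows that nothing better holds in all directions. The standard way to find directions with Gaussian decay is to
bound the volume of a convex body that records the tails of all linear functionals at once. This note gives an
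elementary proof of the optimal bound.

Let $K\subset\R^n$ be a convex body which is centered, meaning that a random vector $X$ uniformly distributed in $K$
has mean zero. The \emph{subgaussian body} $\Psi_2(K)$ and the \emph{centroid bodies} $Z_p(K)$, $p\gr1$, have support
functions
\[h_{\Psi_2(K)}(v)=\|\langle X,v\rangle\|_{\psi_2}\qquad\text{and}\qquad h_{Z_p(K)}(v)=\|\langle X,v\rangle\|_p,\]
where $\|Z\|_{\psi_2}=\inf\{t>0:\E\exp(Z^2/t^2)\ls2\}$. The interest in $\Psi_2(K)$ goes back to a problem of
V.~Milman.

\medskip

\noindent\textit{Question.} Can one always find $v\neq0$ with
$\|\langle X,v\rangle\|_{\psi_2}\ls C\|\langle X,v\rangle\|_2$, where $C$ depends on neither $K$ nor $n$?

\medskip

Up to logarithmic factors this was established by Klartag~\cite{Klartag}, and then by Giannopoulos, Pajor and
Paouris~\cite{GPP}. Giannopoulos, Paouris and Valettas~\cite{GPV} reduced the loss to $\sqrt{\ln(en)}$, and in 2026
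Letwin and Mikulincer~\cite{LM} removed it. Building on their method, Giannopoulos, Pafis and Tziotziou obtained the
following volume estimate \cite[Theorem~1.1]{GPT}, which is the result that we reprove.

\begin{theorem}\label{th:main}
There is an absolute constant $C>0$ such that, for all $n\gr1$ and all centered convex bodies $K\subset\R^n$,
\[\left(\frac{\vol_n(\Psi_2(K))}{\vol_n(Z_2(K))}\right)^{1/n}\ls C.\]
\end{theorem}

In particular $\Psi_2(K)$ cannot contain $2CZ_2(K)$, which answers Milman's question.

The proof in \cite{GPT} works with the polar body. As in \cite{LM}, Paouris' formula for negative moments
\cite{Paouris-TAMS} is combined with Bizeul's small-ball estimate \cite{Bizeul}, a form of the slicing theorem
\cite{KL}, to bound from below the Gaussian measure of a dilate of each $Z_p(K)^\circ$. Royen's Gaussian correlation
inequality \cite{Royen} handles the intersection of these sets over dyadic $p$, and the Blaschke--Santal\'o
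inequality leads back to $\Psi_2(K)$.

We use none of these results. In place of $Z_p(K)$ we consider the convex set $U_p(X)$ of barycenters of portions of
mass $e^{-p}$ of the law of $X$. Up to a constant, $\Psi_2(K)$ lies in the convex hull of the sets $U_p(X)/\sqrt p$,
where $p\ls n$ is a power of two. If $X_1,\ldots,X_k$ are independent copies of $X$, then masses multiply and
barycenters add, so that
\begin{equation}\label{eq:idea}
\sum_{j=1}^k p_j\,\frac{U_{p_j}(X)}{\sqrt{p_j}}\subseteq U_{p_1+\cdots+p_k}\bigg(\sum_{j=1}^k\sqrt{p_j}\,X_j\bigg).
\end{equation}
The left-hand side is a multiple of a convex combination of different scales. The right-hand side involves one
log-concave vector at one scale, and its volume is easy to estimate when $p_1+\cdots+p_k$ is of order $n$. Rounding
the coefficients of an arbitrary convex combination shows that $4^n$ choices of $(p_j)$ cover the whole convex hull.

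The same proof works for log-concave measures. If $\mu$ is such a measure and $N\gr1$, let $\Psi_{2,N}(\mu)$ and
$Z_2(\mu)$ be the bodies with support functions $\sup_{1\ls s\ls N}\|\langle\cdot,v\rangle\|_{L_s(\mu)}/\sqrt s$ and
$\|\langle\cdot,v\rangle\|_{L_2(\mu)}$.

\begin{theorem}\label{th:measure}
For every centered log-concave probability measure $\mu$ on $\R^n$ and every $N\gr n$,
\[\left(\frac{\vol_n(\Psi_{2,N}(\mu))}{\vol_n(Z_2(\mu))}\right)^{1/n}\ls C\sqrt{N/n}.\]
\end{theorem}

The case $N=n$ is \cite[Theorem~3.2]{GPT}, obtained there by a reduction to convex bodies. Applying
Theorem~\ref{th:measure} to marginals, we recover two more results of that paper.

\begin{corollary}\label{cor:proj}
Suppose that $K\subset\R^n$ is isotropic, with isotropic constant $L_K$, and that $X$ is uniformly distributed in
$K$. Then every subspace $F$ of dimension $m\gr1$ satisfies
\[\vrad(P_F(\Psi_2(K)))\ls CL_K\sqrt{n/m},\]
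and some orthonormal basis $v_1,\ldots,v_n$ satisfies $\|\langle X,v_k\rangle\|_{\psi_2}\ls CL_K\sqrt{n/(n-k+1)}$ for
all $k$.
\end{corollary}

These are Theorems~1.3 and~1.2 of \cite{GPT}, where $L_K$ is absorbed into the constant by the slicing theorem.

Several ingredients come from earlier work. The passage to a convex hull over dyadic scales, and the discretization
of its coefficients, appear in \cite[Section~4]{GPP}. The fact that the dyadic scales sum to $O(n)$ is exploited in
\cite{LM} as well. Convolution, with a Gaussian measure, was used for this problem in \cite{GPV}. The sets $U_p$ are
well known, and the two lemmas about them are variants of known facts, to which we refer below. Our contribution is
the use of \eqref{eq:idea} to merge all the scales into one.

Section~\ref{section:2} contains the notation and the two lemmas. Theorem~\ref{th:main} is proved in \S~3.1 and
\S~3.2, and the other two statements in \S~3.3. In Section~\ref{section:4} we comment on the scope of the method.

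%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and auxiliary facts}\label{section:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $|\cdot|$ for the Euclidean norm, $\omega_n$ for the volume of the Euclidean unit ball of $\R^n$, and $P_F$
for the orthogonal projection onto a subspace $F$. A bounded convex set $A\subset\R^n$ has support function
$h_A(v)=\sup_{x\in A}\langle x,v\rangle$ and volume radius $\vrad(A)=(\vol_n(A)/\omega_n)^{1/n}$. Neither changes when
$A$ is replaced by its closure. For subsets of $F$, the volume radius is computed in $F$. The letters $C,c$ stand for
positive absolute constants, not necessarily the same at each occurrence.

A random vector in $\R^n$, or its law, is \emph{log-concave} if it has a density $f$ such that
$-\ln f:\R^n\to(-\infty,\infty]$ is convex. Such a vector has finite moments and an invertible covariance matrix.
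Pr\'ekopa's theorem \cite{Prekopa} states that marginals and convolutions of integrable log-concave functions are
log-concave. In particular, a sum of independent log-concave random vectors is log-concave. A centered convex body $K$
of volume one is \emph{isotropic}, with isotropic constant $L_K$, if its uniform measure has covariance matrix
$L_K^2I_n$. A general reference for these notions is \cite{BGVV}.

For an integrable random vector $X$ in $\R^n$ and $p\gr0$, define
\[U_p(X)=\big\{\E(gX):\ 0\ls g\ls e^p,\ \E g=1\big\},\]
where $g$ ranges over random variables. Replacing $g$ by $\E(g\,|\,X)$, we may always take $g$ to be a function of
$X$, so $U_p(X)$ depends only on the law of $X$. These sets are the zonoid trimmed regions of Koshevoy and
Mosler~\cite{KM}. In convex geometry they are known as metronoids \cite{HS} or Ulam floating bodies \cite{HSW}.

It is immediate that $U_p(X)$ is bounded and convex, increases with $p$, contains $\E X$, and satisfies
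$U_p(tX)=tU_p(X)$ for all $t\in\R$. Choosing $g=\mathbf{1}_A/\PP(A)$ for an event $A$, we see that
\begin{equation}\label{eq:event}
\E(X\,|\,A)\in U_p(X)\qquad\text{whenever }\ \PP(A)\gr e^{-p}.
\end{equation}

The first lemma is the counterpart for $U_p$ of a familiar property of the level sets of the Cram\'er transform
(see \cite{LW} for those sets and their relation to centroid bodies).

\begin{lemma}\label{lem:sum}
If $X$ and $Y$ are independent integrable random vectors in $\R^n$ and $p,q\gr0$, then
\[U_p(X)+U_q(Y)\subseteq U_{p+q}(X+Y).\]
\end{lemma}

\begin{proof}
Let $x=\E(gX)$ and $y=\E(hY)$, where $g=g(X)\in[0,e^p]$ and $h=h(Y)\in[0,e^q]$ have mean one. Then
$0\ls gh\ls e^{p+q}$, and independence gives $\E(gh)=1$ and $\E\big(gh(X+Y)\big)=x+y$.
\end{proof}

The second lemma will be applied only with $p=3n$. In that range it is an elementary version of the known upper bound
for the volume of the $L_n$-centroid body (see \cite{Paouris-TAMS} and \cite[Chapter~5]{BGVV}).

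\begin{lemma}\label{lem:volume}
If $S$ is a log-concave random vector in $\R^n$ and $p\gr0$, then
\[\vrad(U_p(S))\ls12\,e^{2p/n}\big(\E|S|^2\big)^{1/2}.\]
\end{lemma}

\begin{proof}
Let $f$ be the density of $S$ and set $J=\int_{\R^n}\sqrt f$. For every $y$ with $f(y)>0$, log-concavity gives
\[\sqrt{f(y)}\,J=\int_{\R^n}\sqrt{f(x)f(y)}\,dx\ls\int_{\R^n}f\Big(\frac{x+y}{2}\Big)\,dx=2^n.\]
Thus $J<\infty$ and $f\ls4^nJ^{-2}$. With $r=(2\,\E|S|^2)^{1/2}$, Markov's inequality yields
$\frac12\ls\PP(|S|\ls r)\ls4^nJ^{-2}\omega_nr^n$, that is,
\begin{equation}\label{eq:J}
J^2\ls2\,\omega_n(4r)^n.
\end{equation}
Now let $x=\E(gS)\in U_p(S)$. The function $f^{-1/2}=\exp(-\frac12\ln f)$ is convex on the convex set $\{f>0\}$, which
contains $S$ almost surely. By Jensen's inequality for the probability measure $g\,d\PP$, the point $x$ lies in this
set and
\[f(x)^{-1/2}\ls\E\big(g\,f(S)^{-1/2}\big)\ls e^p\,\E\big(f(S)^{-1/2}\big)=e^pJ.\]
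So $f\gr e^{-2p}J^{-2}$ on $U_p(S)$. Since $f$ has integral one, $\vol_n(U_p(S))\ls e^{2p}J^2$. By \eqref{eq:J} we get
$\vrad(U_p(S))\ls8e^{2p/n}r$, and it remains to note that $8\sqrt2<12$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volume of the subgaussian body}\label{section:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cD=\{1,2,4,\ldots,q\}$ be the set of powers of two not exceeding $n$. Thus
\[q>\frac n2,\qquad\sum_{p\in\cD}p<2n,\qquad\sum_{p\in\cD}\frac1p<2.\]

\medskip

\noindent\textbf{\S~3.1. Merging the scales.} The main step is to place all the sets $U_p(X)/\sqrt p$, $p\in\cD$,
inside one convex set of bounded volume radius.

\begin{proposition}\label{prop:merge}
Let $X$ be a centered log-concave random vector in $\R^n$ with $\Cov(X)=I_n$. There is a compact convex set $D=-D$
such that $\vrad(D)\ls C_0:=48\sqrt6\,e^6$ and
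\[U_p(X)\subseteq\sqrt p\,D\qquad\text{for all }p\in\cD.\]
\end{proposition}

\begin{proof}
Let $Y=X-X'$, where $X'$ is an independent copy of $X$. Then $Y$ is symmetric and log-concave, and $\E|Y|^2=2n$.
Since $0\in U_0(-X')$, Lemma~\ref{lem:sum} gives $U_p(X)\subseteq U_p(Y)$. We take $D$ to be the closure of the
symmetric convex set
\[D_0=\conv\bigg(\bigcup_{p\in\cD}\frac{U_p(Y)}{\sqrt p}\bigg),\]
and we have to bound the volume of $D_0$.

Let $\cM$ be the set of integer vectors $m=(m_p)_{p\in\cD}$ such that
\[1\ls m_p\ls\lfloor n/p\rfloor+1\quad\text{for all }p\in\cD,\qquad\text{and}\qquad\sum_{p\in\cD}p\,m_p\ls3n.\]
Since $k+1\ls2^k$ for every integer $k\gr0$, the cardinality of $\cM$ is at most $\prod_{p\in\cD}2^{n/p}\ls4^n$.
For $m\in\cM$ put
\[S_m=\sum_{p\in\cD}\ \sum_{j=1}^{m_p}\sqrt p\;Y_{p,j},\]
where the $Y_{p,j}$ are independent copies of $Y$. This vector is log-concave, and
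$\E|S_m|^2=2n\sum_pp\,m_p\ls6n^2$. By Lemma~\ref{lem:volume},
\begin{equation}\label{eq:piece}
\vrad(U_{3n}(S_m))\ls12\sqrt6\,e^6\,n.
\end{equation}
We claim that
\begin{equation}\label{eq:cover}
nD_0\subseteq\bigcup_{m\in\cM}U_{3n}(S_m).
\end{equation}
Let $z\in D_0$. As each $U_p(Y)$ is convex, we can write $z=\sum_{p\in\cD}\lambda_px_p/\sqrt p$ with $x_p\in U_p(Y)$,
$\lambda_p\gr0$ and $\sum_p\lambda_p=1$. Define
\[m_p=\Big\lfloor\frac{n\lambda_p}{p}\Big\rfloor+1\qquad\text{and}\qquad y_p=\frac{n\lambda_p}{p\,m_p}\,x_p.\]
Then $n\lambda_p\ls p\,m_p\ls n\lambda_p+p$. The upper bound gives $\sum_pp\,m_p\ls3n$, so $m\in\cM$. The lower bound
gives $y_p\in U_p(Y)$, because this convex set contains both $0$ and $x_p$. Hence
$\sqrt p\,y_p\in U_p(\sqrt p\,Y_{p,j})$ for every $j$, and repeated use of Lemma~\ref{lem:sum} shows that
\[nz=\sum_{p\in\cD}\ \sum_{j=1}^{m_p}\sqrt p\;y_p\ \in\ U_{\sum_pp\,m_p}(S_m)\subseteq U_{3n}(S_m).\]
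This proves \eqref{eq:cover}. The union has at most $4^n$ members, each satisfying \eqref{eq:piece}, and therefore
$n\vrad(D_0)\ls4\cdot12\sqrt6\,e^6\,n$.
\end{proof}

The set $D$ controls the tails of all linear functionals. Fix $v\neq0$ and write $Z=\langle X,v\rangle$ and
$a=h_D(v)=h_D(-v)$. Then
\begin{equation}\label{eq:tails}
\PP(Z>a\sqrt p)\ls e^{-p}\qquad\text{and}\qquad\PP(-Z>a\sqrt p)\ls e^{-p}\qquad\text{for all }p\in\cD.
\end{equation}
Indeed, if the event $A=\{Z>a\sqrt p\}$ had larger probability, then by \eqref{eq:event} the point $x=\E(X\,|\,A)$
would belong to $\sqrt p\,D$, although $\langle x,v\rangle>\sqrt p\,h_D(v)$. The same applies to $-v$. Note also that
$a>0$, since otherwise \eqref{eq:tails} would give $1=\PP(Z\neq0)\ls2/e$.

\medskip

\noindent\textbf{\S~3.2. Convex bodies.} For the uniform measure on a convex body, the scales beyond $q$ are
controlled by the scale $q$.

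\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Let $X$ be uniformly distributed in $K$. Replacing $K$ by $T(K)$, where $T\in GL_n$, replaces $\Psi_2(K)$ and $Z_2(K)$
by their images under $T$. We may thus assume that $\Cov(X)=I_n$, so that $Z_2(K)$ is the Euclidean unit ball. Let $D$
be given by Proposition~\ref{prop:merge}, and let $v$, $Z$ and $a$ be as in \eqref{eq:tails}.

For $x\in K$, the set $K_x=\frac13x+\frac23K$ is contained in $K$, and hence
\begin{equation}\label{eq:homothet}
\E(X\,|\,X\in K_x)=x/3,\qquad\PP(X\in K_x)=(2/3)^n\gr e^{-n/2}\gr e^{-q}.
\end{equation}
By \eqref{eq:event} we get $K\subseteq3U_q(X)\subseteq3\sqrt q\,D$. So the random variable $W=Z^2/(9a^2)$ is bounded
by $q$. Together with \eqref{eq:tails}, this shows that $\PP(W>p)\ls2e^{-p}$ for \emph{every} $p\in\{1,2,4,\ldots\}$.
It follows that
\[\PP(W>t)\ls2e^{-t/2}\qquad\text{for all }t\gr0.\]
For $t\gr1$ use the power of two in $(t/2,t]$, and for $t<1$ the right-hand side exceeds $1$. Consequently
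\[\E e^{W/6}=1+\frac16\int_0^\infty e^{t/6}\,\PP(W>t)\,dt\ls1+\frac13\int_0^\infty e^{-t/3}\,dt=2,\]
which means that $\|\langle X,v\rangle\|_{\psi_2}\ls\sqrt{54}\,a\ls8h_D(v)$. Since $v$ was arbitrary,
$\Psi_2(K)\subseteq8D$, and the theorem holds with $C=8C_0$.
\end{proof}

\medskip

\noindent\textbf{\S~3.3. Log-concave measures and projections.} When the support is unbounded, we continue
\eqref{eq:tails} beyond the scale $q$ by using the log-concavity of the tail.

\begin{proof}[Proof of Theorem~$\ref{th:measure}$]
Let $X$ have law $\mu$. As before, we assume that $\Cov(X)=I_n$ and use the notation of \eqref{eq:tails}. The function
$\varphi(t)=-\ln\PP(Z>t)\in[0,\infty]$ is nondecreasing, and it is convex by Pr\'ekopa's theorem. Since $Z$ has no
atoms, \eqref{eq:tails} gives $\varphi(-a)\ls-\ln(1-e^{-1})\ls\frac12$ and $\varphi(a\sqrt q)\gr q$. By convexity, for
$t\gr a\sqrt q$,
\[\varphi(t)\gr q+\frac{q-\frac12}{a(\sqrt q+1)}\,(t-a\sqrt q)\gr q+\frac{\sqrt q}{4a}\,(t-a\sqrt q)
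\gr\frac{t\sqrt q}{4a}.\]
The same estimate holds for $-Z$. Setting $b(u)=a\big(\sqrt{2u}+4u/\sqrt q\big)$, we deduce that
\[\PP(|Z|>b(u))\ls2e^{-u}\qquad\text{for all }u\gr0.\]
For $u\gr q$ this is the last estimate with $t=4au/\sqrt q$. For $\frac12\ls u\ls q$ it follows from \eqref{eq:tails}
with some $p\in\cD\cap[u,2u]$, and for $u<\frac12$ it is trivial.

Let $\xi$ be a standard exponential random variable. Since $b$ is an increasing bijection of $[0,\infty)$, we have
shown that $\PP(|Z|>t)\ls2\,\PP(b(\xi)>t)$ for all $t\gr0$. Using $\|\xi\|_s\ls s$ and $q>n/2$, we obtain for
$1\ls s\ls N$
\[\frac{\|Z\|_s}{\sqrt s}\ls\frac{2\|b(\xi)\|_s}{\sqrt s}\ls2a\big(\sqrt2+4\sqrt{s/q}\big)\ls15\sqrt{N/n}\;h_D(v).\]
Hence $\Psi_{2,N}(\mu)\subseteq15\sqrt{N/n}\,D$, and Proposition~\ref{prop:merge} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:proj}$]
Let $Z=\langle X,v\rangle$. By \eqref{eq:homothet} and Jensen's inequality, every $x\in K$ satisfies
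\begin{equation}\label{eq:sup}
|\langle x,v\rangle|\ls3\,\big(\E(|Z|^n\,|\,X\in K_x)\big)^{1/n}\ls\tfrac92\|Z\|_n.
\end{equation}
Expanding the exponential in a power series gives the standard bound
$\|Z\|_{\psi_2}\ls C\sup_{s\gr1}\|Z\|_s/\sqrt s$, and by \eqref{eq:sup} the supremum may be restricted to $s\ls n$ at
the cost of a factor $\frac92$. Let $\mu_F$ be the law of $P_FX$, a centered log-concave measure on $F$ whose
covariance is $L_K^2$ times the identity. Taking $v\in F$ we get $P_F(\Psi_2(K))\subseteq C\Psi_{2,n}(\mu_F)$. The
first assertion now follows from Theorem~\ref{th:measure}, applied in dimension $m$ with $N=n$.

The basis is chosen greedily, as in \cite{LM,GPT}. Given $v_1,\ldots,v_{k-1}$, let $F$ be their orthogonal complement
and let $v_k$ minimize $h_{\Psi_2(K)}$ on the unit sphere of $F$. Then $P_F(\Psi_2(K))$ contains the ball of $F$ of
radius $h_{\Psi_2(K)}(v_k)$, so this radius is at most $CL_K\sqrt{n/(n-k+1)}$.
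\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further remarks and questions}\label{section:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent\textbf{\S~4.1. The choice of weights.} In the proof of Proposition~\ref{prop:merge}, a summand
$\sqrt p\,Y_{p,j}$ adds $p$ to the index of $U$, adds $p\Cov(Y)$ to the covariance of $S_m$, and accounts for a weight
$p/n$ in the convex combination. The weights sum to one, so the index and the covariance are both of order $n$,
however many scales take part. Rounding costs at most one extra summand per scale, and these costs form a geometric
series. This is why no logarithm appears. The resulting constant in Theorem~\ref{th:main} is $8C_0<4\cdot10^5$, which
we have not tried to optimize.

\medskip

\noindent\textbf{\S~4.2. Mean width and covering numbers.} Our argument gives upper bounds for volumes. It does not
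yield the lower moment estimates of \cite{LM}, or the bound $C\sqrt{\ln(en)}$ of \cite[Theorem~1.4]{GPT} for the mean
width of $\Psi_2(K)$ in isotropic position. Since $\Psi_2(K)\supseteq cK/\sqrt n$ by \eqref{eq:sup}, the latter bound
contains the optimal mean width estimate for $K$ itself, from which it is deduced in \cite{GPT}. It would be
interesting to know whether a version of \eqref{eq:cover} can help with the question on the covering numbers of
$\Psi_2(K)$ raised in \cite[\S~4.1]{GPT}.

\bigskip

\footnotesize
\bigskip

\noindent{\bf Keywords:} subgaussian body; log-concave measures; zonoid trimmed regions; sums of independent random
vectors.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 52A40, 60E15.

\end{document}
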